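\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem*{introremark}{Remark}
\newtheorem*{introexample}{Example}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hy}{\hat y}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\title[Rank Two Decompositions of Cluster Variables]{Failure of the Rank Two Decomposition\\of Cluster Variables}
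\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We study whether a cluster variable is a combination of the cluster monomials of a given rank two subpattern.
  Such a decomposition underlies the approach of Lee and Schiffler to Laurent positivity, and Tang recently obtained it for quantum cluster algebras of mutation-cyclic rank three.
  Its validity in all ranks would imply the quantum positivity conjecture.

  Our main result is that it fails, even with integer coefficients of either sign, in every connected mutation-infinite skew-symmetrizable pattern of full rank with at least four mutable directions.
  For mutation-infinite skew-symmetric patterns of full rank with three directions, it holds exactly in the mutation-cyclic case.
  An explicit example shows that the decomposition theorem of Lee and Schiffler, in the form recorded by Cao and Li, is false.
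\end{abstract}
\maketitle

\setcounter{section}{1}

Let $\cP$ be a skew-symmetrizable cluster pattern of geometric type on the $n$-regular tree $\TT_n$.
Each vertex $t$ carries an extended cluster $(x_{1;t},\ldots,x_{m;t})$, whose last $m-n$ members are frozen, and an $m\times n$ extended exchange matrix with principal part $B_t$.
We say that $\cP$ has \emph{full rank} if these matrices have rank $n$.
This holds for principal coefficients and for every pattern which admits a quantization.

A \emph{line} $L$ in directions $i\ne j$ consists of all vertices of $\TT_n$ reached from a given vertex by edges labeled $i$ and $j$.
The variables $x_k$ with $k\ne i,j$ are constant along $L$.
A \emph{local cluster monomial} of $L$ is an element
\[x_{i;t}^{h_i}x_{j;t}^{h_j}\prod_{k\ne i,j}x_k^{h_k}\qquad\text{with $t\in L$,\quad $h_i,h_j\in\ZZ_{\ge0}$,\quad $h_k\in\ZZ$.}\]
We call $\cP$ \emph{decomposable} if, for every line $L$, every cluster variable of $\cP$ is a $\ZZ_{\ge0}$-linear combination of local cluster monomials of $L$.

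Attach to $B_t=(b_{ij})$ the directed graph with an arrow $i\to j$ whenever $b_{ji}>0$.
We call $\cP$ \emph{connected} if this graph is connected, and \emph{mutation-infinite} if infinitely many matrices $B_t$ occur.
For $n=3$, we call $\cP$ \emph{mutation-cyclic} if all these graphs are oriented triangles.

\begin{maintheorem}
  Let $\cP$ be connected, mutation-infinite, and of full rank.
  \begin{enumeratea}
    \item If $n\ge4$, there is a line $L$ such that infinitely many cluster variables of $\cP$ lie outside the $\ZZ$-span of the local cluster monomials of $L$.
      In particular, $\cP$ is not decomposable.
    \item If $n=3$ and the matrices $B_t$ are skew-symmetric, then $\cP$ is decomposable if and only if it is mutation-cyclic.
      When it is not, the conclusion of part {\upshape(a)} holds.
  \end{enumeratea}
\end{maintheorem}

\begin{introremark}
  The decomposability of mutation-cyclic patterns is not new.
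  It comes from the work of Tang \cite{tang}, following the rank three work of Lee and Schiffler \cite{lee-schiffler3}.
  We include Tang's argument in Section~\ref{sec:proof}, in the commutative setting, to make part (b) complete.
  The negative statements are the contribution of this paper.
\end{introremark}

\begin{introremark}
  We do not treat mutation-finite patterns.
  For $n=3$ and non-symmetric matrices we obtain only the partial answer given by Propositions~\ref{prop:wild} and~\ref{prop:cyclic}.
\end{introremark}

The failure is already visible after three mutations and without any frozen variables.

\begin{introexample}
  Let $t$ be the seed with cluster $(x_1,x_2,x_3)$ and quiver $1\rightrightarrows2\leftarrow3$.
  Mutating in directions $3,2,1$ produces
  \[x_3'=\frac{1+x_2}{x_3},\qquad x_2'=\frac{x_1^2+x_3'}{x_2},\qquad u=\frac{(x_2')^2+(x_3')^2}{x_1}=\frac{(1+x_2+x_1^2x_3)^2+x_2^2(1+x_2)^2}{x_1x_2^2x_3^2}.\]
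  The line through $t$ in directions $1,2$ contains the cluster variables
  \[z_3=\frac{1+x_2^2}{x_1},\qquad z_0=\frac{1+x_1^2x_3}{x_2},\qquad z_{-1}=\frac{1+z_0^2}{x_1}.\]
  Expanding the numerator of $u$ gives
  \begin{equation}
    \label{eq:example}
    u=x_3^{-2}\big(z_{-1}+2\zeta+z_3\big),\qquad \zeta=\frac{1+x_2^2+x_1^2x_3}{x_1x_2}.
  \end{equation}
  Here $\zeta$ is the element attached to the minimal imaginary root by Sherman and Zelevinsky \cite{sherman-zelevinsky}, and it is not a combination of cluster monomials.
\end{introexample}

The interest of decomposability is that it reduces questions about cluster variables to rank two.
Laurent positivity was conjectured by Fomin and Zelevinsky \cite{fz1}.
Lee and Schiffler \cite{lee-schiffler} approached the skew-symmetric case through such a decomposition, and Cao and Li \cite{cao-li1} used it to study denominator vectors.
Gross, Hacking, Keel, and Kontsevich \cite{ghkk} proved positivity for all skew-symmetrizable patterns by a different method.
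For the quantum cluster algebras of Berenstein and Zelevinsky \cite{bz}, positivity was proved by Davison \cite{davison} in the skew-symmetric case and by Rupel \cite{rupel} in rank two, and it is open in general.
A quantum version of decomposability would settle it.
Tang \cite{tang} carried out this plan for mutation-cyclic patterns of rank three, which raises the question of how far it extends.
The Main Theorem answers this question for mutation-infinite patterns with $n\ge4$.
It neither proves nor disproves the quantum positivity conjecture.

The theorem of Lee and Schiffler is recorded in \cite[Theorem 3.1(iii)]{cao-li1}, with reference to \cite[Theorem 4.1, Propositions 5.1 and 5.5]{lee-schiffler}, as follows.
\begin{enumerate}
  \item[(LS)] Let $u$ be a cluster variable of a skew-symmetric pattern of geometric type and let $t'\in\TT_n$.
    Take a shortest path from a cluster containing $u$ to $t'$, let $p,q$ be its last two directions, and let $e\ne p,q$.
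    Then $u$ is a $\ZZ_{\ge0}$-linear combination of local cluster monomials from four consecutive clusters of the line through $t'$ in directions $q,e$.
\end{enumerate}
(The inverted variables are printed in \cite{cao-li1} with indices $i\ne p,q$.
The application made there shows that $i\ne q,e$ is meant.)

\begin{theorem}
  \label{th:counterexample}
  Statement {\upshape(LS)} is false for the cluster variable $u$ of the Example, with $t'=\mu_1(t)$ and $(p,q,e)=(3,1,2)$.
\end{theorem}

We work from this formulation and do not attempt to locate the corresponding step in \cite{lee-schiffler}.
The main theorems of \cite{lee-schiffler} and \cite{cao-li1} are not in doubt, since they have independent proofs in \cite{ghkk,davison} and \cite{cao-li2} respectively.

In Section~\ref{sec:local} we find an obstruction to being a combination of local cluster monomials, and deduce Theorem~\ref{th:counterexample}.
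In Section~\ref{sec:triples} we show that the obstruction occurs when a seed contains a suitable acyclic triple of directions, and that such triples always exist for $n\ge4$.
Section~\ref{sec:proof} treats the mutation-cyclic case and completes the proof of the Main Theorem.
Section~\ref{sec:quantum} draws the consequence for quantum cluster algebras.

\subsection*{Notation}
The following conventions are used throughout.
\begin{itemize}
  \item We write $[a]_+=\max(a,0)$, applied to vectors coordinatewise, and $\bfe_k$ for the $k$-th unit vector.
  \item For a fixed seed, $\bfb_k\in\ZZ^m$ is the $k$-th column of the extended exchange matrix and $\hy_k=x^{\bfb_k}$.
    Thus the exchange relation reads $x_k'=x^{-\bfe_k+[-\bfb_k]_+}(1+\hy_k)$.
  \item For a Laurent polynomial $u$ in that seed, $\supp(u)\subset\ZZ^m$ is its set of exponents.
    For $h\in\ZZ^m$ we put $\bar h=(h_1,h_2)$.
  \item A skew-symmetric matrix corresponds to the quiver with $[b_{ji}]_+$ arrows $i\to j$, as in \cite{dwz}.
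\end{itemize}
We freely use the Laurent phenomenon \cite{fz1}, in the sharpened form that a variable which is never mutated occurs only with nonnegative exponents \cite[Proposition 11.2]{fz2}.
We also use that mutation preserves full rank \cite[Lemma 3.2]{bfz} and connectedness.

\section{Local Cluster Monomials}
\label{sec:local}

Fix a seed $t$ with
\[b_{21}=c>0,\qquad b_{12}=-d<0,\qquad cd\ge4,\]
and let $L$ be the line through $t$ in directions $1,2$.
Label its cluster variables $z_k$, $k\in\ZZ$, so that $z_1=x_1$, $z_2=x_2$, and $z_{k-1}$ is exchanged with $z_{k+1}$.
Put $\kappa_k=d$ for $k$ odd and $\kappa_k=c$ for $k$ even.
Define $\gamma_k\in\ZZ^2$ by
\begin{equation}
  \label{eq:g vectors}
  \gamma_1=(1,0),\quad\gamma_2=(0,1),\quad\gamma_3=(-1,0),\quad\gamma_4=(0,-1),\qquad \gamma_{k-1}+\gamma_{k+1}=\kappa_k\gamma_k\quad(k\ne2,3).
\end{equation}
These are the $g$-vectors of the rank two pattern.
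We recall the standard description of its cluster monomials, which is the separation formula \cite[Corollary 6.3]{fz4} together with the basic properties of $g$-vectors and $F$-polynomials established in general in \cite{ghkk}.

\begin{lemma}
  \label{le:pointed}
  Every local cluster monomial $z$ of $L$ has the form $z=x^{g(z)}F_z(\hy_1,\hy_2)$, where $g(z)\in\ZZ^m$ and $F_z$ is a polynomial with constant term $1$.
  The map $z\mapsto g(z)$ is injective.
  If $z$ is $z_k^iz_{k+1}^j$ times a Laurent monomial in $x_3,\ldots,x_m$, then $\overline{g(z)}=i\gamma_k+j\gamma_{k+1}$.
\end{lemma}

Consider the quadratic form
\[Q(\alpha)=c\alpha_1^2+cd\alpha_1\alpha_2+d\alpha_2^2\]
and its symmetric bilinear form, normalized by $\langle\alpha,\alpha\rangle=Q(\alpha)$.
Call $\alpha\in\ZZ^2$ \emph{imaginary} if $\alpha_1>0$ and $Q(\alpha)\le0$.

\begin{lemma}
  \label{le:imaginary}
  The following hold.
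  \begin{enumeratea}
    \item For a local cluster monomial $z$ of $L$, the vector $\overline{g(z)}$ is never imaginary.
    \item If $cd\ge5$ and $\alpha\in\ZZ_{\ge0}^2$ is nonzero, then $\gamma_k+\alpha$ is imaginary for all sufficiently large $k$.
  \end{enumeratea}
\end{lemma}
\begin{proof}
  We claim that
  \[\tag{$\dagger$}\kappa_kQ(\gamma_k)=cd\quad\text{for all $k$},\qquad 2\langle\gamma_k,\gamma_{k+1}\rangle=cd\quad\text{for $k\ne2$}.\]
  This is immediate for the pairs $\gamma_1,\gamma_2$ and $\gamma_3,\gamma_4$.
  Suppose it holds for $\gamma_{k\mp1},\gamma_k$ and that $\gamma_{k\pm1}=\kappa_k\gamma_k-\gamma_{k\mp1}$.
  Then
  \[2\langle\gamma_{k\pm1},\gamma_k\rangle=2cd-cd=cd,\qquad Q(\gamma_{k\pm1})=\kappa_kcd-\kappa_kcd+Q(\gamma_{k\mp1})=Q(\gamma_{k\mp1}).\]
  So ($\dagger$) follows by induction, downward from $k=1$ and upward from $k=4$.

  By ($\dagger$), the form $Q$ is positive on the nonzero vectors of the cone spanned by $\gamma_k$ and $\gamma_{k+1}$ for $k\ne2$.
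  The cone spanned by $\gamma_2$ and $\gamma_3$ lies in the half-plane $\alpha_1\le0$.
  Together with Lemma~\ref{le:pointed}, this proves (a).

  For (b), put $\lambda=\sqrt{cd}>2$ and $\hat\gamma_k=\gamma_k/\sqrt{Q(\gamma_k)}$.
  By \eqref{eq:g vectors} and ($\dagger$), we have $\hat\gamma_{k+1}=\lambda\hat\gamma_k-\hat\gamma_{k-1}$ for $k\ge4$.
  A sequence obeying this recursion and beginning with $0\le s<s'$ increases to infinity.
  The first coordinates of $\hat\gamma_4,\hat\gamma_5,\ldots$ form such a sequence, so $\gamma_k+\alpha$ has positive first coordinate for $k\ge5$.
  For $l\in\{3,4\}$, the sequence $\langle\hat\gamma_k,\hat\gamma_l\rangle$, $k\ge l$, begins with $1,\lambda/2$, so it also tends to infinity.
  As $\alpha=-\alpha_1\gamma_3-\alpha_2\gamma_4$, we get $\langle\gamma_k,\alpha\rangle\to-\infty$.
  Since $Q(\gamma_k)\in\{c,d\}$, it follows that $Q(\gamma_k+\alpha)\to-\infty$.
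\end{proof}

The columns $\bfb_1,\bfb_2$ are linearly independent.
So we obtain a partial order on $\ZZ^m$ by declaring $h\preceq h'$ when $h'-h\in\ZZ_{\ge0}\bfb_1+\ZZ_{\ge0}\bfb_2$.

\begin{proposition}
  \label{prop:obstruction}
  Let $u$ be a Laurent polynomial in the seed $t$, and let $h$ be a minimal element of $\supp(u)$ for $\preceq$.
  If $\bar h$ is imaginary, then $u$ is not in the $\ZZ$-span of the local cluster monomials of $L$.
\end{proposition}
\begin{proof}
  Suppose $u=\sum_{z\in S}n_zz$, where $S$ is a finite set of local cluster monomials and every $n_z\ne0$.
  The exponent $h$ occurs in some $z\in S$, and then $g(z)\preceq h$ by Lemma~\ref{le:pointed}.
  Among the $z\in S$ with $g(z)\preceq h$, choose $z^*$ with $g(z^*)$ minimal.
  If $g(z^*)$ occurs as an exponent in some $z\in S$, then $g(z)\preceq g(z^*)$, hence $g(z)=g(z^*)$ and $z=z^*$.
  Thus $x^{g(z^*)}$ has coefficient $n_{z^*}\ne0$ in $u$.
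  The minimality of $h$ now gives $h=g(z^*)$, contradicting Lemma~\ref{le:imaginary}(a).
\end{proof}

In full rank, minimal exponents are easy to find.

\begin{corollary}
  \label{cor:slice}
  Assume $\bfb_1,\bfb_2,\bfb_3$ are linearly independent.
  Let $u=x^gG(\hy_1,\hy_2,\hy_3)$ for a polynomial $G(y_1,y_2,y_3)$ in which $y_3^s$ has nonzero coefficient.
  If $\overline{g+s\bfb_3}$ is imaginary, then $u$ is not in the $\ZZ$-span of the local cluster monomials of $L$.
\end{corollary}
\begin{proof}
  By independence, $h=g+s\bfb_3$ belongs to $\supp(u)$.
  If $g+\sum_{i=1}^3e_i\bfb_i\preceq h$ with all $e_i\ge0$, then independence forces $e_3=s$ and $e_1=e_2=0$.
  So $h$ is minimal and Proposition~\ref{prop:obstruction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counterexample}]
  In the Example we have $c=d=2$, $\hy_1=x_2^2$, and $\hy_2=x_1^{-2}x_3^{-1}$.
  By \eqref{eq:example}, the terms of $u$ with odd exponent of $x_2$ sum to
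  \[2x_3^{-2}\zeta=2x_1x_2^{-1}x_3^{-1}(1+\hy_2+\hy_1\hy_2).\]
  Exponents comparable under $\preceq$ have second coordinates of equal parity, so $h=(1,-1,-1)$ is minimal in $\supp(u)$.
  As $Q(1,-1)=0$, Proposition~\ref{prop:obstruction} shows that $u$ is not a combination of local cluster monomials of $L$.

  The line $L$ is also the line through $t'=\mu_1(t)$ in directions $1,2$.
  The path with directions $1,2,3,1$ leads from a cluster containing $u$ to $t'$, and it remains to check that no shorter path does so.
  In the cluster $(z_3,x_2,x_3)$ of $t'$ we have
  \[u=\frac{(1+x_2^2)^3}{z_3^3x_2^2}+\frac{2(1+x_2)(1+x_2^2)}{z_3x_2^2x_3}+\frac{z_3(1+x_2)^2}{x_2^2x_3^2},\]
  so the denominator of $u$ is $z_3^3x_2^2x_3^2$.
  Any path from $t'$ to a cluster containing $u$ must therefore use all three directions.
  Suppose such a path has length at most three.
  Then each direction is used once and $u$ is created by the last mutation, say in direction $k$.
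  The variables in that exchange binomial are polynomial in $x_{k;t'}$, so $x_{k;t'}$ occurs in the denominator of $u$ with exponent at most one.
  This is a contradiction.
\end{proof}

\section{Acyclic Triples}
\label{sec:triples}

An \emph{acyclic triple} in a seed is a set of three mutable directions whose induced directed graph is connected and is not an oriented triangle.
We say that $\{1,2,3\}$ is in \emph{standard position} if
\[b_{21}=c>0,\qquad b_{12}=-d,\qquad b_{i3}=-a_i\le0,\qquad b_{3i}=a_i'\ge0\qquad(i=1,2),\]
with $(a_1,a_2)\ne(0,0)$.
In other words, $1\to2$ is an arrow and $3$ is a sink of the triple.

\begin{lemma}
  \label{le:standard position}
  Suppose $\{i,j,k\}$ is an acyclic triple with $b_{ij}\ne0$.
  After at most one mutation and a relabeling which sends $\{i,j\}$ to $\{1,2\}$, the triple is in standard position with $cd=|b_{ij}b_{ji}|$.
\end{lemma}
\begin{proof}
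  Order the triple so that its arrows point forward.
  Mutation at the first or last member changes the $3\times3$ submatrix only by reversing the arrows at that member, and so rotates the order.
  If $k$ is first, mutate at $k$.
  If $k$ is in the middle, mutate at the last member.
  In both cases $k$ becomes last.
\end{proof}

The first construction uses only cluster variables from a line adjacent to $L$.

\begin{proposition}
  \label{prop:wild}
  Let $\cP$ have full rank, and let $\{1,2,3\}$ be in standard position at $t$ with $cd\ge5$.
  Then infinitely many cluster variables lie outside the $\ZZ$-span of the local cluster monomials of the line $L$ through $t$ in directions $1,2$.
\end{proposition}
\begin{proof}
  Let $t'=\mu_3(t)$, and mark the data of this seed with primes.
  Since $b_{13},b_{23}\le0$, the entries $b_{12}$ and $b_{21}$ are unchanged by this mutation, while $b_{3i}'=-a_i'$.
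  Let $w_k$, $k\ge4$, be the cluster variable of the line through $t'$ in directions $1,2$ with $g$-vector $\gamma_k$.
  By Lemma~\ref{le:pointed},
  \[w_k=(x')^{g'}\sum_{e\in\ZZ_{\ge0}^2}f_e\,(\hy_1')^{e_1}(\hy_2')^{e_2},\qquad f_0=1,\qquad\overline{g'}=\gamma_k.\]

  Put $\ell=g_3'$.
  We claim that $\ell\ge1$.
  The variable $w_k$ is polynomial in $x_3'$, so
  \[\tag{$\dagger$}\ell-a_1'e_1-a_2'e_2\ge0\qquad\text{whenever $f_e\ne0$.}\]
  Both $x_1$ and $x_2$ occur in the denominator of $w_k$ by \cite[Theorem 6.1]{fz1}.
  For $i=1,2$, the Laurent phenomenon in the seed $\mu_i(t')$ shows that the coefficient of the lowest power of $x_i$ in $w_k$ is divisible by $1+\hy_i'$.
  Hence there is an $e$ with $f_e\ne0$ and $e_i>0$.
  As $(a_1',a_2')\ne(0,0)$, the claim follows from ($\dagger$).

  We now return to the seed $t$, using
  \[x_3'=x^{-\bfe_3+[-\bfb_3]_+}(1+\hy_3),\qquad \hy_i'=\hy_i\hy_3^{a_i'}(1+\hy_3)^{-a_i'}\quad(i=1,2).\]
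  This gives $w_k=x^gG(\hy_1,\hy_2,\hy_3)$, where $\bar g=\gamma_k+\ell(a_1,a_2)$ and
  \[G=\sum_ef_e\,y_1^{e_1}y_2^{e_2}\,y_3^{a_1'e_1+a_2'e_2}(1+y_3)^{\ell-a_1'e_1-a_2'e_2}.\]
  By ($\dagger$) this is a polynomial, and $G(0,0,y_3)=(1+y_3)^\ell$.
  So $y_3^{\ell-1}$ has coefficient $\ell\ne0$ in $G$, and
  \[\overline{g+(\ell-1)\bfb_3}=\gamma_k+(a_1,a_2).\]
  By Lemma~\ref{le:imaginary}(b), this vector is imaginary for all large $k$.
  Corollary~\ref{cor:slice} then applies to the pairwise distinct cluster variables $w_k$.
\end{proof}

When $cd=4$ the imaginary vectors lie on a single ray, and $\gamma_k+(a_1,a_2)$ usually misses it.
To hit the ray exactly we use quiver representations.
We need the following result of Caldero and Keller \cite{caldero-keller}, with coefficients as in \cite{fz4,dwz}.
Suppose the mutable part of a seed is an acyclic quiver, and let $M$ be a complex representation of this quiver with $\End(M)=\CC$ and $\Ext^1(M,M)=0$.
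Then there is a cluster variable
\begin{equation}
  \label{eq:character}
  X_M=x^g\sum_e\chi\big(\Gr_e(M)\big)\,\hy^e,\qquad g_i=-\dim M_i+\sum_{i\to j}\dim M_j\quad\text{for mutable $i$.}
\end{equation}
Here $\Gr_e(M)$ is the variety of subrepresentations with dimension vector $e$, and the last sum runs over the arrows leaving $i$.

\begin{proposition}
  \label{prop:symmetric}
  Let $\cP$ be skew-symmetric of full rank, and let $\{1,2,3\}$ be in standard position at $t$ with $c=d=r\ge2$.
  Then the conclusion of Proposition~\ref{prop:wild} holds.
\end{proposition}
\begin{proof}
  Freeze all other directions.
  The remaining quiver has $r$ arrows $1\to2$, $a_1$ arrows $1\to3$, and $a_2$ arrows $2\to3$.
  Let $N$ be the preinjective representation of the subquiver on $\{1,2\}$ with dimension vector $(r^2-1,r)$.
  It satisfies $\End(N)=\CC$.
  Set
  \[p=a_1(r^2-1)+a_2r\ge r,\qquad U_0=0,\quad U_1=1,\quad U_{k+1}=pU_k-U_{k-1}.\]
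  The sequence $U_k$ is strictly increasing, so $U_{k+1}>(p-1)U_k$.
  Its recursion is invertible modulo $a_1+a_2$, so it is purely periodic modulo $a_1+a_2$.
  Hence $a_1+a_2$ divides $U_k$ for infinitely many $k\ge1$.
  Fix such a $k$.

  Consider representations $M$ which restrict to $N\otimes\CC^{U_k}$ on $\{1,2\}$ and have $M_3=\CC^{U_{k+1}}$.
  Such an $M$ is given by a linear map
  \[\big(N_1^{a_1}\oplus N_2^{a_2}\big)\otimes\CC^{U_k}\longrightarrow\CC^{U_{k+1}},\]
  that is, by a representation $K$ of the Kronecker quiver with $p$ arrows.
  Since $\End(N)=\CC$, we have $\End(M)\cong\End(K)$.
  Take for $K$ the indecomposable preprojective representation with dimension vector $(U_k,U_{k+1})$, so that $\End(M)=\CC$.
  The Euler form gives
  \[\dim\End(M)-\dim\Ext^1(M,M)=U_k^2+U_{k+1}^2-pU_kU_{k+1}=1.\]
  Thus $\Ext^1(M,M)=0$, and \eqref{eq:character} provides a cluster variable $X_M$ with
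  \[\bar g=(U_k,-rU_k)+U_{k+1}(a_1,a_2).\]

  As $3$ is a sink, $\Gr_{(0,0,s)}(M)$ is the Grassmannian of $s$-dimensional subspaces of $M_3$.
  Its Euler characteristic is nonzero for $0\le s\le U_{k+1}$.
  The number
  \[j=\frac{(r-1)U_k}{a_1+a_2}\]
  is an integer with $0\le j\le(p-1)U_k<U_{k+1}$.
  For $s=U_{k+1}-j$ we obtain
  \[\overline{g+s\bfb_3}=(U_k+ja_1,\,-rU_k+ja_2)=(\ell,-\ell),\qquad \ell=U_k+ja_1>0.\]
  Since $Q(\ell,-\ell)=r(2-r)\ell^2\le0$, this vector is imaginary, and Corollary~\ref{cor:slice} applies to $X_M$.
  Different values of $k$ give different cluster variables, since $g_3=-U_{k+1}$.
\end{proof}

It remains to find acyclic triples.
Give the edge between $i$ and $j$ the weight $\omega_{ij}=\sqrt{|b_{ij}b_{ji}|}$, and call it \emph{heavy} if $\omega_{ij}^2\ge5$.
These weights are the absolute values of the entries of the real skew-symmetric matrix obtained from $B_t$ by conjugating with the square root of a symmetrizer.
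That matrix obeys the usual mutation rule.
In particular, mutating an oriented triangle $k\to i\to j\to k$ at $i$ replaces $\omega_{jk}$ by $|\omega_{ki}\omega_{ij}-\omega_{jk}|$ and preserves the other two weights.

\begin{lemma}
  \label{le:triples exist}
  If $\cP$ is connected and mutation-infinite with $n\ge4$, then some seed has an acyclic triple containing a heavy edge.
\end{lemma}
\begin{proof}
  Suppose not.
  Then every seed has the following property:
  \[\tag{$\dagger$}\text{if $i\to j$ is heavy and a third direction $l$ is adjacent to $i$ or $j$, then $j\to l\to i$.}\]
  The entries of the matrices $B_t$ are unbounded, so some seed has an arrow $i\to j$ with $\omega_{ij}\ge4$.
  By connectedness and ($\dagger$), there is a direction $k$ with $j\to k\to i$.
  If $\omega_{ki}\ge\omega_{jk}$, mutate at $i$.
  The new weight between $j$ and $k$ is then at least $3\omega_{ki}\ge3$.
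  Otherwise mutate at $j$, and the new weight between $k$ and $i$ is at least $3$.

  In either case we reach a seed in which two heavy edges share a vertex.
  By ($\dagger$) they lie in an oriented triangle, so we may label them $1\to2\to3$.
  Since $n\ge4$, a further direction $l$ is adjacent to one of $1,2,3$.
  Applying ($\dagger$) to one of the two heavy edges shows that $l$ is adjacent to $2$.
  But then ($\dagger$) for $1\to2$ gives $2\to l$, while ($\dagger$) for $2\to3$ gives $l\to2$.
  This is impossible.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

We first treat mutation-cyclic patterns, where no assumption on the rank of the extended exchange matrix is needed.
The next two proofs are commutative versions of \cite[Proposition 4.1 and Lemma 3.2]{tang}.
They use the positivity of all Laurent coefficients of cluster variables \cite[Theorem 4.10]{ghkk}.

\begin{lemma}
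  \label{le:separation}
  Let $\cP$ be mutation-cyclic with $n=3$.
  Consider a path in $\TT_3$ without backtracking from $t_0$ to $t_1$, with first direction $i_0$ and last two directions $3,1$.
  Then every exponent $h$ of $u=x_{i_0;t_0}$ in the seed $t_1$ with $h_1>0$ has $h_2>0$.
\end{lemma}
\begin{proof}
  Give the frozen variables weight zero.
  Call an assignment $\xi$ of real weights to the mutable variables of all seeds \emph{tropical} if
  \[\xi_k+\xi_k'=\max\big(|b_{ik}|\xi_i,\,|b_{jk}|\xi_j\big),\qquad\{i,j,k\}=\{1,2,3\},\]
  for every mutation in a direction $k$.
  Any weights on one seed extend uniquely to a tropical assignment.
  Taking the maximal weight of a term defines a homomorphism from the semifield of subtraction-free expressions to $(\mathbb{R},\max,+)$.
  So, by positivity, the weight of $u$ is the maximum of $\sum_{k=1}^3h_k\xi_k$ over its exponents $h$ in any seed.

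  Each matrix $B_t$ has rank two.
  Its left kernel is cut out by the equations $|b_{ik}|w_i=|b_{jk}|w_j$, so it is spanned by a positive vector.
  Choose such a vector $w$ at $t_0$.
  It defines a grading in which all $\hy_k$ have degree zero.
  Consequently all cluster variables are homogeneous, and the degrees in every seed lie in the left kernel.
  Two of the three degrees are unchanged by a mutation, so all degrees are positive.

  Let $\xi$ be the tropical assignment equal to $-\bfe_{i_0}$ at $t_0$, and put $\rho_k=\xi_k/w_k$ in each seed.
  Since $w_k+w_k'=|b_{ik}|w_i=|b_{jk}|w_j$, mutation in direction $k$ gives
  \[\rho_k'=\rho^*+\frac{w_k}{w_k'}(\rho^*-\rho_k),\qquad\rho^*=\max(\rho_i,\rho_j).\]
  After the first step, $\rho_{i_0}$ is positive and is the strict maximum of the three ratios.
  By induction, after every step the ratio in the direction just mutated is positive and is the strict maximum.
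  Hence at $t_1$ we have $\rho_1>\rho_3>\rho_2$ and $\tau:=\rho_3>0$.

  The assignment $\eta=\xi-\tau w$ is again tropical, because the two monomials of each exchange relation have the same degree.
  At $t_1$ it satisfies $\eta_1>0$, $\eta_2<0$, and $\eta_3=0$.
  The $\eta$-weight of $u$ is $-1-\tau\deg(u)<0$.
  Therefore $h_1\eta_1+h_2\eta_2<0$ for every exponent $h$ of $u$ at $t_1$, which proves the claim.
\end{proof}

\begin{proposition}
  \label{prop:cyclic}
  Every mutation-cyclic pattern with $n=3$ is decomposable.
\end{proposition}
\begin{proof}
  Let $u$ be a cluster variable and let $L$ be a line, say in directions $1,2$.
  If $u$ belongs to a cluster of $L$, it is a local cluster monomial.
  Otherwise take a shortest path from a cluster containing $u$ to $L$, and let $t\in L$ be its endpoint.
  Its first mutation exchanges $u$ and its last direction is $3$.
  So Lemma~\ref{le:separation} applies with $t_1=\mu_1(t)$.

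  For $i=1,2$, let $u_i$ be the sum of the terms of $u$ in the seed $t$ with negative exponent of $x_i$.
  The exchange binomial in direction $i$ does not involve $x_i$.
  Hence $u_i$ is also the sum of the terms of $u$ in the seed $\mu_i(t)$ with positive exponent of $x_i'$.

  By Lemma~\ref{le:separation}, the terms of $u_1$ in $\mu_1(t)$ have positive exponent of $x_2$.
  Thus $u_1$ is a $\ZZ_{\ge0}$-combination of local cluster monomials.
  Expanding these in the seed $t$ shows that no term of $u$ there has negative exponents of both $x_1$ and $x_2$.

  Suppose a term of $u_2$ in $\mu_2(t)$ had a negative exponent of $x_1$.
  One of the two monomials in the exchange binomial for $x_2$ does not involve $x_1$, and by positivity no cancellation occurs in passing to $t$.
  So $u$ would have a term in $t$ with both exponents negative, which we have excluded.
  Hence $u_2$ is also a $\ZZ_{\ge0}$-combination of local cluster monomials.

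  Finally, $u-u_1-u_2$ is the sum of the terms of $u$ in $t$ with both exponents nonnegative, and these are nonnegative multiples of local cluster monomials.
\end{proof}

\subsection{Proof of Main Theorem}
For part (a), Lemma~\ref{le:triples exist} provides an acyclic triple with a heavy edge.
By Lemma~\ref{le:standard position}, we may place it in standard position with $cd\ge5$.
The result then follows from Proposition~\ref{prop:wild}.

For part (b), mutation-cyclic patterns are decomposable by Proposition~\ref{prop:cyclic}.
Otherwise some seed has a connected acyclic quiver.
If this quiver had no multiple arrow, it would be of type $A_3$ or $\widetilde A_2$, and both of these are mutation-finite.
So it has a multiple arrow.
By Lemma~\ref{le:standard position} we may assume that it is in standard position with $c=d\ge2$, and Proposition~\ref{prop:symmetric} completes the proof.\qed

\section{Quantizations}
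\label{sec:quantum}

In this section we consider a quantum cluster pattern over $\ZZ[v^{\pm1}]$ in the sense of \cite{bz}.
Define the \emph{local quantum cluster monomials} of a line as before, using the normalized monomials of its quantum seeds.
By positivity in rank two, these have Laurent coefficients in $\ZZ_{\ge0}[v^{\pm1}]$ in every seed of the line.
So if every quantum cluster variable were a $\ZZ_{\ge0}[v^{\pm1}]$-combination of them, for every line, the quantum positivity conjecture would follow.
This is how \cite{tang} treats the mutation-cyclic case.

\begin{corollary}
  \label{cor:quantum}
  Consider a connected mutation-infinite quantum cluster pattern.
  Assume either that $n\ge4$, or that $n=3$ and the pattern is skew-symmetric and not mutation-cyclic.
  Then there is a line $L$ such that infinitely many quantum cluster variables lie outside the $\ZZ[v^{\pm1}]$-span of the local quantum cluster monomials of $L$.
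\end{corollary}
\begin{proof}
  The extended exchange matrix of a compatible pair has full rank \cite[Proposition 3.3]{bz}.
  By the quantum Laurent phenomenon \cite[Corollary 5.2]{bz}, all quantum cluster variables and all local quantum cluster monomials of $L$ lie in the quantum torus of a fixed seed of $L$.
  Setting $v=1$ turns the quantum exchange relations into the commutative ones.
  It therefore sends these elements to the corresponding cluster variables and local cluster monomials.
  A $\ZZ[v^{\pm1}]$-linear relation would specialize to a $\ZZ$-linear one, so the result follows from the Main Theorem.
\end{proof}

\begin{remark}
  Corollary~\ref{cor:quantum} shows that a reduction of quantum positivity to rank two must involve local elements with imaginary $g$-vectors, such as $\zeta$ in \eqref{eq:example}.
  It would be interesting to find a family of such elements which is positive along the line for every symmetrizer and in which all quantum cluster variables expand with nonnegative coefficients.
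\end{remark}

\end{document}
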